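# The exact range of the intersection invariants of a virtual knot

Claude

*Autonomous unpublished manuscript*

**Abstract.** The intersection polynomials of Higa, Nakamura, Nakanishi and Satoh are computed from the matrix of intersection numbers of the cycles at the crossings of a diagram. We determine which matrices occur, up to the algebraic Reidemeister moves: there are exactly three constraints. This answers a question of Turaev from 2004. It also gives the exact joint range of the writhe polynomial and the three intersection polynomials, and shows that these belong to a strictly increasing infinite hierarchy of invariants.

## 1. Introduction

Let $D$ be a diagram of a virtual knot on a closed oriented surface, with homology class $s$. Each crossing $i$ has a sign $\varepsilon_i$ and a cycle $\gamma_i$, running from the overcrossing to the undercrossing. Put
$$n_i=\gamma_i\cdot s,\qquad m_{ij}=\gamma_i\cdot\gamma_j .$$

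A **signed matrix** $T$ consists of signs $\varepsilon_1,\dots,\varepsilon_N$ and an alternating integer form on the free abelian group with basis $s,\gamma_1,\dots,\gamma_N$. Thus $D$ has a signed matrix $T(D)$. **Equivalence** of signed matrices is generated by relabelling and by two moves and their inverses:

- **(M1)** Delete an element $i$ such that $\gamma_i$ or $\gamma_i-s$ lies in the radical of the form.
- **(M2)** Delete two elements $i,j$ of opposite signs such that $\gamma_i-\gamma_j$ lies in the radical.

The first two Reidemeister moves induce (M1) and (M2). The third move and stabilization do not change $T(D)$. Hence the class of $T(D)$ is a virtual knot invariant. Up to a change of convention it is Turaev's graded matrix [T2].

Put $\omega=\sum\varepsilon_i$, $W=\sum\varepsilon_i(t^{n_i}-1)$, $\overline W=W(t)+W(t^{-1})$, and
$$f_{01}=\sum_{i,j}\varepsilon_i\varepsilon_j(t^{n_i-m_{ij}}-1),\quad f_{00}=\sum_{i,j}\varepsilon_i\varepsilon_j(t^{m_{ij}}-1),\quad f_{11}=\sum_{i,j}\varepsilon_i\varepsilon_j(t^{m_{ij}-n_i+n_j}-1).$$
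Here $W$ is the writhe polynomial. The intersection polynomials are
$$I=f_{01}-\omega W,\qquad I\!I=f_{00}+f_{11}-\omega\overline W,\qquad I\!I\!I=f_{00}\bmod \mathbb Z\overline W .$$

### Previous results

The paper [H1] proves that $I,I\!I,I\!I\!I$ are invariants; its proof shows that they are unchanged by (M1) and (M2). It also shows by examples that none of $W,I,I\!I,I\!I\!I$ is determined by the other three.

The range of $W$ is given by $W(1)=W'(1)=0$ [T2, ST]. The sequel [H3] characterizes the intersection polynomials one at a time, the third together with $W$. The papers [N1, N2] define twelve analogues for long virtual knots and characterize each separately.

Turaev asked which primitive based matrices, the unsigned analogues of signed matrices, come from virtual strings [T1, §13 of the arXiv version]. He noted the necessary condition (C1) below. To my knowledge, this question and the joint range of the four polynomials have remained open.

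### New results

**Theorem A.** A signed matrix is equivalent to $T(D)$ for some virtual knot diagram $D$ if and only if
$$\sum_i\varepsilon_in_i=0,\tag{C1}$$
$$\sum_{i<j}m_{ij}\equiv\sum_i\binom{n_i}{2}\pmod 2,\tag{C2}$$
$$\sum_{i<j}(n_i+n_j)m_{ij}\equiv\sum_i\frac{n_i^3-n_i}{6}\pmod 2.\tag{C3}$$

Condition (C2) corresponds to the congruence between $I\!I\!I$ and $W$ in [H3]. The new assertions are the necessity of (C3) and, above all, sufficiency.

**Corollary B (Turaev's question).** A primitive based matrix over $\mathbb Z$ is the primitive based matrix of a virtual string if and only if it satisfies (C1)–(C3) with all $\varepsilon_i=1$.

For example, the matrix with $n=(2,-1,-1)$, $m_{12}=m_{13}=0$ and $m_{23}=1$ satisfies (C1) and (C2), but is not realizable.

The next theorem is the optimal form of the independence theorem of [H1].

**Theorem C.** Let $W,I,I\!I,F\in\mathbb Z[t^{\pm1}]$. There is a virtual knot with writhe polynomial $W$ and intersection polynomials $I$, $I\!I$ and $F \bmod \mathbb Z\overline W$ if and only if all of the following hold:

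1. $W(1)=W'(1)=I(1)=I'(1)=0$.
2. $I\!I$ and $F$ are reciprocal and vanish at $1$.
3. $I\!I''(1)=2I''(1)$.
4. $F''(1)\equiv W''(1)\pmod 4$.
5. $I''(1)/2\equiv W'''(1)/6\pmod 2$.

Every equivalence class contains a unique matrix admitting no deletion (see [T2] and §5). Using this *reduced* matrix of a knot $K$, define the **intersection polynomial of order $k$** by
$$\Phi_k(K)=\sum_{i_1,\dots,i_k}\ \prod_p\varepsilon_{i_p}t_p^{\,n_{i_p}}\prod_{p<q}t_{pq}^{\,m_{i_pi_q}} .$$
By substitution, $\Phi_1$ and $\Phi_2$ determine $W,I,I\!I$ and a canonical polynomial representative of $I\!I\!I$.

**Corollary D.** For every $k\ge2$, there are two virtual knots with the same $\Phi_1,\dots,\Phi_k$ and different $\Phi_{k+1}$.

Corollary E in §5 is the analogue of Theorem A for long virtual knots.

We count an intersection positively when the two tangent vectors form a positive basis. The opposite convention negates all $n_i$ and $m_{ij}$ and affects none of the statements.

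## 2. Necessity

A *switch* replaces $(\gamma_i,\varepsilon_i)$ by $(s-\gamma_i,-\varepsilon_i)$. This is the effect of a crossing change.

**Lemma 1.** The conjunction of (C1)–(C3) is preserved by switches and by equivalence.

*Proof.* A switch at $i$ preserves (C1), which implies $\sum_{j\ne i}n_j\equiv n_i \pmod 2$. The switch negates $n_i$ and changes $m_{ij}$ by $n_j$ modulo $2$. So both sides of (C2) change by $n_i$ modulo $2$. The left side of (C3) changes by $\sum_{j\neq i}(n_i+n_j)n_j\equiv(n_i+1)n_i\equiv0$, and the right side keeps its parity.

An element in the radical contributes nothing to any of the sums, and the other case of (M1) is its switch. A pair as in (M2) contributes $0$ to (C1) and even numbers to (C2) and (C3). ∎

We may therefore assume that $D$ is descending from a base point. Crossing $r$ is passed over at time $p_r$ and under at a later time $q_r$. Number the crossings so that $p_1<p_2<\cdots$.

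Let $\chi_r$ be the indicator function of $[p_r,q_r]$, with value $\frac12$ at the two ends. Identify $\gamma_r$ with $\chi_r$, and $s$ with the constant function $1$. For integer combinations $\phi,\psi$ of these functions,
$$\phi\cdot\psi=\sum_r\varepsilon_r\bigl(\phi(p_r)\psi(q_r)-\phi(q_r)\psi(p_r)\bigr).\tag{1}$$
This restates [H1, Lemmas 3.1 and 3.2]. One obtains it by pushing $\psi$ off the diagram to the left and to the right and averaging the two counts.

**Proof of (C1) and (C3).** Put $\ell=\sum\varepsilon_r\chi_r$, and let
$$P_r=\ell(p_r),\qquad Q_r=\ell(q_r),\qquad S_r=P_r+Q_r.$$
By (1), $n_r=Q_r-P_r$. Since $P_r\in\frac12+\mathbb Z$, we have $S_r\equiv n_r+1\pmod 2$. Put $h=\sum\varepsilon_rS_r\chi_r$.

The jumps of each of the functions $\ell^2,\ell^4,h^2,\ell^2h$ sum to zero. Omitting the index $r$, this gives, respectively,
$$\sum\varepsilon(P-Q)=0,\qquad \sum\varepsilon(4P^3+P-4Q^3-Q)=0,$$
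$$\sum\varepsilon(P+Q)\bigl(h(p)-h(q)\bigr)=0,\qquad \sum\varepsilon\bigl(S(P^2-Q^2)+2Ph(p)-2Qh(q)\bigr)=0 .$$
The first identity is (C1). Since $4(Q^3-P^3)=3S^2n+n^3$, the second gives $3\sum\varepsilon S^2n=-\sum\varepsilon n^3$. By (1) and the last two identities,
$$\ell\cdot h=\sum\varepsilon\bigl(Ph(p)-Qh(q)\bigr)=\frac12\sum\varepsilon S^2n=-\sum\varepsilon\,\frac{n^3-n}{6}.$$
On the other hand, $\ell\cdot h=\sum_{i<j}\varepsilon_i\varepsilon_j(S_j-S_i)m_{ij}$. Reducing modulo $2$ gives (C3).

**Proof of (C2).** Among the intervals $[p_i,q_i]$ with $i\ne r$, let $x_r$ be the number containing $p_r$ but not $q_r$. Let $y_r$ be the number containing $q_r$ but not $p_r$, and $z_r$ the number containing both. Call $i<j$ *linked* if $p_i<p_j<q_i<q_j$. Let $\nu$ be the number of linked pairs with equal signs.

In formula (1) for $m_{ij}$ with $i<j$, the terms $r=i,j$ sum to $(\varepsilon_i+\varepsilon_j)/2$ if the pair is linked, and to $0$ otherwise. Collecting the other terms by $r$ gives
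$$\sum_{i<j}m_{ij}\equiv\nu+\sum_r(x_ry_r+x_rz_r+y_rz_r)\pmod 2.$$

The number $n_r$ is a sum of $x_r+y_r$ terms $\pm1$: a linked pair $i<j$ contributes $\varepsilon_j$ to $n_i$ and $-\varepsilon_i$ to $n_j$. Since $\binom{d-2k}2\equiv\binom d2+k \pmod 2$, we obtain
$$\sum_r\binom{n_r}2\equiv\nu+\sum_r\binom{x_r+y_r}2\pmod 2.$$

Hence the two sides of (C2) differ modulo $2$ by
$$\sum_r\binom{x_r+z_r}2+\sum_r\binom{y_r+z_r}2.$$
The function $\sum\chi_i$ steps up from level $x_r+z_r$ at $p_r$, and down to level $y_r+z_r$ at $q_r$. It steps up from each level as often as it steps down to it, so the two sums are equal. ∎

## 3. A calculus of loops

The operations $\mu$ and $\lambda$ below are abelianized versions of Turaev's self-intersection and intersection of loops [T0]. We derive the formulas we need.

Let $S$ be an oriented surface made of a disc and bands, with a base arc on the free part of the boundary of the disc. The group $\pi_1(S)$ is free on the bands. The generator $g$ leaves the disc through a foot $g^-$ and returns through a foot $g^+$. Order the boundary of the disc counterclockwise, starting with the base arc.

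Cap off $\partial S$ to get a closed surface $\Sigma$. Write $H=H_1(\Sigma)$ multiplicatively, and put $\Lambda=\mathbb Z[H]$. A bar denotes the involution induced by $h\mapsto h^{-1}$, and $\operatorname{Tr}f=f+\bar f$. A loop used as a coefficient stands for its class in $H$.

Represent $\alpha\in\pi_1(S)$ by a generic path with both ends on the base arc, the starting point preceding the end point. Define
$$\mu(\alpha)=\sum_r\sigma_r\alpha_r\in\Lambda/\mathbb Z .$$
Here $r$ runs over the double points, $\alpha_r$ is the class of the loop between the two passages, and $\sigma_r$ is the intersection sign of the first passage with the second.

A first Reidemeister move changes this sum by $\pm1$, and the other two moves do not change it. So $\mu$ is well defined. All equations involving $\mu$ are read modulo $\mathbb Z$.

Define the *Fox vector* $d\alpha$, in the free $\Lambda$-module on the feet, by
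$$dg=\langle g^-\rangle-g\langle g^+\rangle,\qquad d(\alpha\alpha')=d\alpha+\alpha\,d\alpha' .$$
For $\xi=\sum\xi_p\langle p\rangle$ and $\eta=\sum\eta_p\langle p\rangle$ in the span of the $dg$, put
$$\lambda(\xi,\eta)=\sum_{p<q}\bar\xi_p\eta_q+\frac12\sum_p\bar\xi_p\eta_p\in\Lambda.\tag{2}$$

**Lemma 2.** $\mu(\alpha\alpha')=\mu(\alpha)+\mu(\alpha')+\alpha\,\lambda(d\alpha,d\alpha')$.

*Proof.* Place both ends of $\alpha$ before both ends of $\alpha'$. Concatenation then creates no further double points. The points of $\alpha\cap\alpha'$ contribute
$$\alpha\sum_{h\in H}(h\tilde\alpha\cdot\tilde\alpha')\,h,$$
where tildes denote lifts to the $H$-cover starting in the same sheet. This sum is a sesquilinear function of the relative homology classes of the lifts, so it suffices to compute it on generators.

Draw $g$ as a spoke from the base arc to $g^-$, followed by the core of the band and a reversed spoke from $g^+$. A spoke of the first path to the foot $p$ meets a spoke of the second path to a foot $q\neq p$ exactly when $p<q$, and the intersection is positive. For two copies of the same generator, the spokes to a common foot meet at exactly one of its two feet. The two feet have the same weight $\bar\xi_p\eta_p$. This gives (2). ∎

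Call a loop *null* if its class in $H$ is trivial. The Fox vectors of null loops form a $\Lambda$-module $M$: on null loops $d$ is additive, and conjugation by $g$ multiplies $d$ by $g$. The module $M$ contains
$$d[g,h]=(1-h)\,dg+(g-1)\,dh,\qquad\text{where } [g,h]=ghg^{-1}h^{-1}.$$

The coefficients of any $C\in M$ sum to zero. Hence (2) gives $\lambda(C,\xi)=-\overline{\lambda(\xi,C)}$, as well as the following orthogonality rule.

**(O)** If the feet occurring in $C\in M$ lie in an interval containing no foot of $\xi$, then $\lambda(C,\xi)=\lambda(\xi,C)=0$.

**Lemma 3.** Let $c$ be null, let $C=dc$, and let $g$ be any loop. Then $d[g,c]=(g-1)C$ and
$$\mu([g,c])=(1-\bar g)\lambda(C,C)+\operatorname{Tr}\bigl(g\,\lambda(dg,C)\bigr).$$

*Proof.* Apply Lemma 2 twice, using $\mu(gg^{-1})=0$ and $d(g^{-1})=-\bar g\,dg$:
$$\mu(gcg^{-1})=\mu(c)+g\lambda(dg,C)-\bar g\lambda(C,dg)=\mu(c)+\operatorname{Tr}\bigl(g\lambda(dg,C)\bigr).$$
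Similarly, $\mu(cc^{-1})=0$ gives $\mu(c)+\mu(c^{-1})=\lambda(C,C)$. Finally,
$$\mu([g,c])=\mu(gcg^{-1})+\mu(c^{-1})+\lambda(gC,-C).$$
Substituting the first two identities into the third proves the formula. ∎

## 4. Sufficiency

Let $T$ satisfy (C1)–(C3) and have $N\ge1$ elements; the empty matrix is realized by the unknot. We encode $T$ as an element $w\in\Lambda$ and solve $\mu(\alpha)=w$ by successive approximation. Two auxiliary handles then remove the remaining error, apart from three coefficients. These vanish by (C1)–(C3).

### 4.1. The surface

Take bands $a$, $b_0,\dots,b_3$, $u_1,v_1,u_2,v_2$, and $x_i,y_i$ for $1\le i\le N$. Put their feet in the following order:
$$a^+,\ b_0^-,\quad b_1^-,u_1^-,v_1^-,u_1^+,\quad b_2^-,u_2^-,v_2^-,u_2^+,\quad b_3^-,a^-,b_3^+,$$
$$x_1^-,y_1^-,x_1^+,y_1^+,\ \dots,\ x_N^-,y_N^-,x_N^+,y_N^+,\quad v_2^+,b_2^+,\quad v_1^+,b_1^+,\quad b_0^+ .$$
Capital letters $A,B_j,U_j,V_j,X_i,Y_i$ denote the Fox vectors of the generators. The loop $a$ is embedded, so $\mu(a)=0$.

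Up to skew-symmetry, the nonzero intersection numbers of generators are
$$b_j\cdot a=v_j\cdot a=u_j\cdot v_j=x_i\cdot y_i=1.$$
Thus all $b_j$ have the same class $b\in H$, and $a,b,u_j,v_j,x_i,y_i$ form a basis of $H$. Put
$$R=\mathbb Z[b^{\pm1},x_i^{\pm1},y_i^{\pm1}],\qquad R'=R[v_1^{\pm1},v_2^{\pm1}],$$
$$\delta=b-1,\qquad\beta=\delta\bar\delta=2-b-\bar b=-\bar b\delta^2 .$$
Let $\pi:R'\to R$ be the substitution $v_1=v_2=b$.

An element $w=\sum\varepsilon_ih_i\in\Lambda$, with $h_i\in H$, determines a signed matrix $T(w)$ by taking $s=a$ and $\gamma_i=h_i$. We use three facts.

- The equivalence class of $T(w)$ depends only on $w$ modulo $\mathbb Z$, by (M1) and (M2).
- For $w\in R'$, the matrices $T(w)$ and $T(\pi w)$ are equivalent, because $\pi$ preserves all the intersection numbers involved.
- If a loop $\alpha$ has class $a$, then its descending diagram has signed matrix equivalent to $T(\mu(\alpha))$.

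The given matrix is $T=T(w)$, where
$$w=\sum_i\varepsilon_ih_i\in R,\qquad h_i=b^{n_i}x_i\prod_{j<i}y_j^{m_{ji}}.$$
It therefore suffices to prove the following.

**Proposition 4.** There is a loop $\alpha$ of class $a$ with $\mu(\alpha)\in R'$ and $\pi\mu(\alpha)=w$ modulo $\mathbb Z$.

We record one consequence of Lemma 3 with $g=b_0$, together with (O).

**(∗)** If $C\in M$ involves no foot of $a$ or $b_0$, then there is a null loop $c'$ with $dc'=\delta C$ and $\mu(c')=(1-\bar b)\lambda(C,C)$.

### 4.2. Approximate solutions

Let $P$ be the $R$-span of the $X_i$ and $Y_i$. Define an $R$-linear map $\partial:P\to R$ by $\partial X_i=x_i-1$ and $\partial Y_i=y_i-1$. Put
$$C(z)=(\partial z)B_3-\delta z\qquad(z\in P).$$
For a word $g$ in the $x_i,y_i$ we have $d[g,b_3]=C(dg)$. Hence $C(P)\subset M$.

By (2), $\lambda(B_3,A)=1$, $\lambda(z,A)=0$ and $\lambda(B_3,B_3)=-\delta$. Therefore
$$\lambda(C(z),A)=\overline{\partial z},\qquad\lambda(C(z),C(z'))\in\delta R.\tag{3}$$

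**Lemma 5.** For every $k\ge1$ there is a null loop $c$ with $dc\in C(P)$ and
$$\mu(ca)\in w+\mathbb Z[b^{\pm1}]+\delta^kR .$$

*Proof.* For $k=1$, choose words $g_i$ in the $x$'s and $y$'s with $\bar g_i\equiv h_i \pmod\delta$. Put $c=\prod_i[g_i,b_3]^{\varepsilon_i}$. By (3), $\lambda(dc,A)\equiv w$ modulo $\mathbb Z+\delta R$.

Draw $c$ on the subsurface formed by the disc and the bands $b_3,x_i,y_i$. There the two feet of $b_3$ are adjacent. Capping the boundary circle between them kills $b_3$ and makes $c$ null-homotopic. So $\mu(c)\in R$ becomes an integer on setting $b=1$. The case $k=1$ now follows from Lemma 2.

Suppose that $w-\mu(ca)=e+\delta^kr$ with $e\in\mathbb Z[b^{\pm1}]$. Since $R=\mathbb Z[b^{\pm1}]+\partial P$, we may assume $r\in\partial P$. The ideal $\partial P$ is stable under the involution, and $\bar\delta$ is a unit multiple of $\delta$. So there is $z\in P$ with $\overline{\delta^k\partial z}=\delta^kr$.

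Apply (∗) to $\delta^{k-1}C(z)$. By (3), the resulting loop $c'$ satisfies $dc'=\delta^kC(z)$ and $\mu(c')\in\delta^{2k}R$. Then
$$\mu(c'ca)=\mu(c')+\mu(ca)+\lambda(dc',dc)+\lambda(dc',A)\equiv\mu(ca)+\delta^kr\pmod{\delta^{k+1}R}.$$
So $c'c$ works for $k+1$. ∎

### 4.3. Exact corrections

Fix $j\in\{1,2\}$, and write $u,v,U,V$ for $u_j,v_j,U_j,V_j$. Formula (2) gives
$$\lambda(U,U)=1-u,\quad\lambda(U,V)=1-v+\bar uv,\quad\lambda(V,U)=-u,\quad\lambda(V,V)=1-v,$$
$$\lambda(U,A)=1-\bar u,\qquad\lambda(V,A)=\lambda(B_j,A)=1.$$
For $Z=d[u,v]=(1-v)U+(u-1)V$, it follows that
$$\lambda(Z,U)=\bar v(u-1),\quad\lambda(Z,V)=\bar v(v-1),\quad\lambda(Z,Z)=0,\quad\lambda(Z,A)=\bar v(\bar u-1).\tag{4}$$
By (O), also $\lambda(Z,B_0)=\lambda(Z,B_j)=0$.

**Lemma 6.** For every $f$ in the ideal $\delta\cdot(\delta,\,u-1,\,v-1)$ of $\Lambda$, there is a null loop with Fox vector $0$ and with $\mu=\operatorname{Tr}f$.

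*Proof.* Let $J$ be the set of finite sums of elements $\lambda(C,C')$ with $C,C'\in M$. It is an ideal. By Lemma 3, the commutator of null loops $c,c'$ has Fox vector $0$ and $\mu=\operatorname{Tr}\lambda(dc,dc')$. Products of such commutators realize $\operatorname{Tr}f$ for every $f\in J$.

Put $E_u=d[b_0,u]=(1-u)B_0+\delta U$, and define $E_v$ likewise. Pairing $Z$ with $E_u$ and $E_v$ shows that $\delta(u-1)$ and $\delta(v-1)$ lie in $J$. Since $\lambda(B_0,B_0)=-\delta$, modulo these two elements we have
$$\lambda(E_u,E_v)\equiv\beta\lambda(U,V)\equiv\beta.$$
Hence $\delta^2\in J$. ∎

The next lemma is the key step. Its correction term is arranged so that the variable $u$ cancels. Only after this cancellation may $v$ be replaced by $b$.

**Lemma 7.** Let $\varphi\in\mathbb Z[b^{\pm1}]$ and $\tau\in\delta R$. There is a null loop $k$ with $dk\in\Lambda B_j+\Lambda U+\Lambda V$ such that $E(k):=\mu(k)+\lambda(dk,A)$ lies in $R'$ and
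$$\pi E(k)=-\tau\beta\,(\operatorname{Tr}\varphi+\beta\varphi\bar\varphi).$$

*Proof.* Put
$$L=d[b_j,v]=(1-v)B_j+\delta V,\qquad f=\bar b\varphi,\qquad \rho=1-f\delta(v-1).$$

Let $c_1$ be a product of conjugates of $[b_j,v]^{\pm1}$ by powers of $b_j$, chosen so that $dc_1=fL$. Draw it on the subsurface formed by the disc and the bands $b_j,v$. There the two bands are parallel. Capping the boundary circle between them gives an annulus in which $v=b_j$ and $c_1$ is null-homotopic. So $\mu(c_1)\in R'$ and $\pi\mu(c_1)=0$. Also $\lambda(fL,A)=\bar f(\bar b-\bar v)$. Thus $E(c_1)\in R'$ and $\pi E(c_1)=0$.

Next put
$$\kappa=\tau\bar\rho-\bar\tau u\in\delta\Lambda .$$
By (∗) and $\lambda(Z,Z)=0$, there is a null loop $c_2$ with $dc_2=\bar\kappa\bar vZ$ and $\mu(c_2)=0$. By Lemma 2 and (4),
$$E(c_2c_1)-E(c_1)=\kappa v\,\lambda(Z,fL+A)=\kappa(\bar u-\rho).$$
Expanding the right side gives
$$\kappa(\bar u-\rho)=\tau(1-\rho\bar\rho)+\operatorname{Tr}\bigl(\tau(\bar\rho\bar u-1)\bigr).$$

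The element $\tau(\bar\rho\bar u-1)$ lies in $\delta\cdot(u-1,v-1)$. By Lemma 6, a null loop $c_3$ with $dc_3=0$ cancels its trace. For $k=c_3c_2c_1$ we get
$$E(k)=E(c_1)+\tau(1-\rho\bar\rho)\in R'.$$
Since $\pi\rho=1+\beta\varphi$, the stated formula follows. ∎

### 4.4. Proof of Proposition 4

Let $\mathfrak a$ be the ideal $\delta\beta\cdot(2,\beta)$ of $R$. It contains $\delta^5R$.

Use Lemma 7 with $\varphi=1$ for $j=1$, and with $\varphi=1-b$ for $j=2$. The values of $\operatorname{Tr}\varphi+\beta\varphi\bar\varphi$ are $2+\beta$ and $\beta+\beta^2$. They generate the ideal $(2,\beta)$, because
$$\beta(2+\beta)-(\beta+\beta^2)=\beta.$$
So we can choose the resulting loops $k_1,k_2$ to make $\pi(E(k_1)+E(k_2))$ any prescribed element of $\mathfrak a$.

By Lemma 5 with $k=5$, there is a loop $c$ with $\mu(ca)\in w+e+\mathfrak a$, where $e\in\mathbb Z[b^{\pm1}]$. We have
$$\mathbb Z[b^{\pm1}]=\mathbb Z[\beta]\oplus\delta\,\mathbb Z[\beta],\qquad 2\beta^i=\operatorname{Tr}\beta^i,\qquad\beta^{i+1}=\operatorname{Tr}(-\delta\beta^i).$$
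Therefore, modulo $\mathbb Z$, we can write
$$\mu(ca)=w+e_1\delta+e_2\beta+e_3\delta\beta+\operatorname{Tr}f+r,$$
with $e_1\in\mathbb Z$, $e_2,e_3\in\{0,1\}$, $f\in\beta\,\mathbb Z[b^{\pm1}]$ and $r\in\mathfrak a$.

By Lemma 6, choose a null loop $c_0$ with $dc_0=0$ and $\mu(c_0)=-\operatorname{Tr}f$. Choose $k_1,k_2$ with $\pi(E(k_1)+E(k_2))=-r$. Put
$$\alpha=c_0k_1k_2\,c\,a.$$

The vectors $dk_1,dk_2,dc$ are mutually orthogonal by (O). Indeed, the feet of $dc$ lie in an interval containing no foot of $dk_1$ or $dk_2$, and the feet of $dk_2$ lie in an interval containing no foot of $dk_1$. Lemma 2 now gives
$$\mu(\alpha)=\mu(c_0)+E(k_1)+E(k_2)+\mu(ca)\in R',$$
$$\pi\mu(\alpha)=w+e_1\delta+e_2\beta+e_3\delta\beta .$$

The matrix $T(\pi\mu(\alpha))$ satisfies (C1)–(C3) by §2, and $T(w)$ satisfies them by hypothesis. They differ by elements that are powers of $b$. These have zero intersection with each other and with all $h_i$, so they do not affect the left sides of (C2) and (C3). Their other contributions are as follows.

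| Term | Sum in (C1) | Right side of (C2), mod 2 | Right side of (C3), mod 2 |
|---|---|---|---|
| $\delta=b-1$ | $1$ | $0$ | $0$ |
| $\beta=2-b-b^{-1}$ | $0$ | $1$ | $0$ |
| $\delta\beta=-b^2+3b-3+b^{-1}$ | $0$ | $0$ | $1$ |

Hence $e_1=e_2=e_3=0$. This proves Proposition 4 and Theorem A. ∎

The proof shows that the realizing diagram can be taken descending, on a surface of genus $N+3$.

## 5. Consequences

### Proof of Corollary B

A based matrix is a signed matrix with all signs positive. Turaev's moves on based matrices are (M1) and the deletion of a pair with $\gamma_i+\gamma_j-s$ in the radical. Each class under these moves contains a unique primitive matrix [T1, Lemma 6.1.1].

Switching all negative elements turns $T(D)$ into the based matrix of the underlying virtual string, and turns (M1) and (M2) into Turaev's moves. So Theorem A gives sufficiency. Conversely, Turaev's moves are composites of switches, (M1) and (M2). So necessity follows from §2. ∎

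### Proof of Theorem C

Consider a signed matrix satisfying (C1). Adding elements in the radical, which does not change $f_{00}$, we arrange that $\omega=0$. Write $F=f_{00}$ and $G=f_{11}$, so that $I=f_{01}$ and $I\!I=F+G$. Conditions 1 and 2 follow from (C1) and skew-symmetry.

Put $X=\sum_{i<j}\varepsilon_i\varepsilon_j(n_i-n_j)m_{ij}$. Expanding the squares of the exponents gives
$$F''(1)=2\sum_{i<j}\varepsilon_i\varepsilon_jm_{ij}^2,\qquad I''(1)=F''(1)-2X,\qquad G''(1)=F''(1)-4X .$$
This proves condition 3.

Since $W''(1)=2\sum\varepsilon_i\binom{n_i}2$, condition 4 is equivalent to (C2). It does not depend on the representative $F$ of $I\!I\!I$, because $\overline W''(1)=2W''(1)\equiv0\pmod4$. Moreover,
$$\sum_i\varepsilon_i\frac{n_i^3-n_i}6=\frac{W'''(1)}6+\frac{W''(1)}2,\qquad X=\frac{F''(1)-I''(1)}2 .$$
So, given (C2), condition 5 is equivalent to (C3). This proves necessity.

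For sufficiency, Theorem A reduces us to realizing any data satisfying conditions 1–3 by an abstract signed matrix with $\omega=0$. Let $\mathcal G$ be the group of triples $(I,F,G)$ such that:

- $(t-1)^2$ divides $I$;
- $F$ and $G$ are reciprocal and vanish at $1$;
- $F''(1)+G''(1)=2I''(1)$.

Start with a matrix having all $m_{ij}=0$ and $\sum\varepsilon_it^{n_i}=W$. Its triple lies in $\mathcal G$, and so does the target triple $(I,F,I\!I-F)$.

For integers $j,k,m$ and $\eta=\pm1$, adjoin four elements with signs $1,-1,\eta,-\eta$ and with $n$-values $k+m,\ k+m,\ k+j,\ k+j$. Let the first have intersection number $m$ with the third, and let all other new intersection numbers between elements be zero. This preserves $\omega$ and $W$. With the notation $[i]=t^i+t^{-i}-2$, it changes $(I,F,G)$ by
$$\eta\,\bigl(t^k(t^m-1)(t^j-1),\ [m],\ [j]-[j-m]\bigr).$$

It remains to show that these triples generate $\mathcal G$. Those with $j=0$ are $(0,[m],-[m])$, so we may reduce any element of $\mathcal G$ to one with $F=0$. Taking $m=1$ and subtracting $(0,[1],-[1])$ gives
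$$\bigl(t^k(t-1)(t^j-1),\ 0,\ [j]-[j-1]+[1]\bigr).$$
Using these with $j\ge2$, we reduce to a triple $(q(t)(t-1)^2,\,0,\,c[1])$. The last defining relation of $\mathcal G$ forces $c=2q(1)$. Such a triple is an integer combination of the triples $(t^k(t-1)^2,0,2[1])$ given by $j=1$. ∎

### Reduced matrices and proof of Corollary D

Deletions terminate, and disjoint deletions commute. Two overlapping (M2)-deletions give isomorphic results. If one member of an (M2)-pair can be deleted by (M1), so can the other. By the diamond lemma, each equivalence class has a unique reduced matrix. Hence every $\Phi_k$ is a virtual knot invariant.

To a disjoint union of directed cycles of length at least $3$, associate a signed matrix with one element for each vertex. Set $\varepsilon_i=1$ and $n_i=0$. Set $m_{ij}=1=-m_{ji}$ for each edge $i\to j$, and let all other entries be zero.

Take two cycles of length $k+1$ for the first matrix, and one cycle of length $2k+2$ for the second. Both matrices are reduced and satisfy (C1)–(C3). By Theorem A, they are the reduced matrices of virtual knots.

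For $l\le k$, write each factor $t_{pq}^{m}$ in $\Phi_l$ as $1+(t_{pq}^{m}-1)$ and expand. This gives a sum over graphs on $\{1,\dots,l\}$, and each term factors over connected components. A component contributes only through maps whose image is connected. Such an image has at most $k$ vertices, so it induces a directed path. For every $r\le k$, both matrices contain exactly $2k+2$ induced directed paths with $r$ vertices. Hence their polynomials $\Phi_l$ agree.

The monomial $t_{12}t_{23}\cdots t_{k,k+1}t_{1,k+1}^{-1}$ occurs in $\Phi_{k+1}$ for the first matrix but not for the second. ∎

### Long virtual knots

At a crossing of a long diagram, record three things: the sign $\varepsilon_i$, the cycle $\gamma_i$ avoiding the base point, and the type $\theta_i$. The type is $0$ if the overcrossing comes first, and $1$ otherwise.

Equivalence of these *typed matrices* is generated by deleting an element in the radical, and by (M2) for pairs of equal type. The equivalence class determines the twelve polynomials of [N1].

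**Corollary E.** A typed matrix is equivalent to that of a long virtual knot if and only if it satisfies (C1)–(C3) with $\sigma_i=(-1)^{\theta_i}\varepsilon_i$ in place of $\varepsilon_i$.

*Proof.* The $\sigma_i$ are the signs of the associated descending diagram, so necessity follows from §2.

Conversely, Proposition 4 gives a path $\alpha$ with $\mu(\alpha)\in R'$ and $\pi\mu(\alpha)=\sum\sigma_ih_i$ modulo $\mathbb Z$. For each $i$ of type $1$, push a finger from the initial segment of $\alpha$ across its terminal segment. Choose the route of the finger so that the two crossings at its tip have class $h_i$. They have opposite signs $\sigma$; mark the one with sign $\sigma_i$. These homotopies preserve $\mu(\alpha)$.

Give the marked crossings type $1$ and all others type $0$. The marked crossings are the required elements of type $1$. The signed sum of the classes of the others lies in $R'$, and its image under $\pi$ is $\sum_{\theta_i=0}\varepsilon_ih_i$ modulo $\mathbb Z$. So the resulting typed matrix is equivalent to the given one. ∎
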